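\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mcp}{\mathcal P}
\newcommand{\mcd}{\mathcal D}
\newcommand{\hpt}{\mathcal H_p^t}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}

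\title{A short proof of the stability of random invariant densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Froyland, Gonz\'alez-Tokman and Quas proved that the random invariant density of a transfer operator cocycle persists, stays unique and moves continuously under perturbations obeying a common Lasota--Yorke inequality on average. We give a short proof whose only inputs from ergodic theory are Birkhoff's theorem and recurrence. It rests on one quantity, which depends upper semicontinuously on the cocycle and cannot be small without vanishing. We also recover their applications to (i) Ulam's method, (ii) convolutions and (iii) static perturbations of piecewise $C^{1+\ga}$ maps, including convergence in fractional Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

A system under external forcing seldom has an invariant density. In its place one looks for a family of densities, indexed by the state of the forcing and carried into one another by the dynamics. Such a family is called a random absolutely continuous invariant measure, or random acim. It can usually be reached only by approximation, so one needs to know that it survives discretization, noise and errors in the model. In this paper the forcing is an arbitrary invertible ergodic process.

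For a single map, Keller and Liverani \cite{KL} showed that stability follows from a common Lasota--Yorke inequality together with closeness of the operators from a strong norm to a weak one. Small random perturbations of a fixed map were treated in \cite{BKS,Bog}. For random Lasota--Yorke maps, Buzzi \cite{Buz99,Buz00} constructed random acims and proved decay of correlations, and Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ} established stability. Their proof applies the multiplicative ergodic theorem of \cite{GTQ} to each perturbed cocycle, shows that the top Oseledets space is a line by comparing Lyapunov exponents in two norms, and controls the errors by tempered functions.

The closest later work that we know is that of Dragi\v cevi\'c, Giulietti and Sedro \cite[Theorem 8]{DGS}. It gives a short proof of convergence, with a rate. However, it assumes that the perturbed densities exist and obey a tempered bound, it assumes exponential decay for the unperturbed cocycle, and it does not address uniqueness. When the constants are uniform in time, persistence of memory loss and stability are well understood; see \cite{CR,Cri,DS,GL,GLN}. Those arguments rely on a uniformity that is absent here.

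We prove existence, uniqueness and convergence together, with no multiplicative ergodic theorem and no rate of decay. Let $\ell(\om)$ be the infimum over $n$ of the strong-to-weak norm of the $n$-step operator on functions of integral zero. The Lasota--Yorke inequality provides a function $R$, the same for all the perturbations, such that
\[
\text{either}\quad \ell=0 \ \text{ a.e.}\qquad\text{or}\qquad R\,\ell>\tfrac12 \ \text{ a.e.}
\]
As an infimum of continuous functions of the cocycle, $\ell$ is upper semicontinuous. Hence the first alternative persists under perturbation, and the theorem follows from it by recurrence.

Several ingredients are borrowed. The pairing of two norms is that of \cite{KL}, and our convergence step uses the same decomposition as \cite{DGS}. Showing that a quantity vanishes by bounding it by a fraction of itself is in the spirit of the lower bound method of Lasota and Yorke \cite{LY}. In the examples, the use of a crude bound on a small set of fibres, and of covering to obtain mixing, are due to Buzzi \cite{Buz99,Buz00}. The treatment of H\"older derivatives by smoothing the weight and interpolating between $L^1$ and $BV$ follows an idea of Butterley \cite{But}.

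\subsection{Statement of the main results}
The main result is Theorem~\ref{thm:main}, which contains the stability theorem of \cite[\S2.3]{FGQ}.\footnote{References to \cite{FGQ} are to the arXiv version of December 2012.} In outline, it says the following.

\medskip\noindent
\textbf{Main Theorem:} \emph{(Stability of random acims).} Let cocycles $\mcl_k$ converge to $\mcl$ in the strong-to-weak norm, with a common Lasota--Yorke inequality on average and a common tempered bound in the weak norm. If $\mcl$ sends functions of integral zero to zero in the limit, then $\mcl$ and all $\mcl_k$ with $k$ large have unique random acims, and these converge fibrewise.
\medskip

The three applications in \cite{FGQ} concern the transfer operators $\mcl_\om$ of a covering random Lasota--Yorke map. Precise statements are in Theorems~\ref{thm:Ulam}, \ref{thm:conv} and~\ref{thm:static}. In each case uniqueness holds among all integrable densities, and convergence holds in a fractional Sobolev norm.

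\medskip\noindent
\textbf{Theorem A:} \emph{(Ulam discretization).} If $\mcl$ satisfies a Lasota--Yorke inequality on average in $BV$, its random acim is stable under Ulam's scheme.

\medskip\noindent
\textbf{Theorem B:} \emph{(Convolutions).} If $\mcl$ satisfies a Lasota--Yorke inequality on average in a fractional Sobolev space, its random acim is stable under convolution with a non-negative approximate identity.

\medskip\noindent
\textbf{Theorem C:} \emph{(Static perturbations).} The random acim is stable under perturbation of the maps, provided that no short orbit joins two cut points, or that the expansion exceeds $2$.

\subsection{Structure of the paper}
Section~\ref{S:stab} contains the complete proof of the Main Theorem and uses nothing from later sections. Theorems A--C are derived in \S\ref{S:ex}. The estimates on interval maps that they require are proved in \S\ref{S:tech}.

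\section{A stability result}\label{S:stab}

\subsection{Preliminaries}
Let $\sig$ be an invertible ergodic measure-preserving transformation of a probability space $(\Om,\mathcal F,\bbp)$. Statements involving $\om$ are meant for $\bbp$-a.e.\ $\om$. Almost every orbit visits a given set of positive measure infinitely often, so every measurable $D:\Om\to[0,\infty)$ satisfies
\begin{equation}\label{eq:rec}
\liminf_{n\to\infty}D(\sig^n\om)=\essinf D,\qquad \limsup_{n\to\infty}D(\sig^n\om)=\esssup D .
\end{equation}
A positive measurable function $D$ is \textbf{tempered} if $\frac1n\log D(\sig^n\om)\to0$ as $n\to\pm\infty$.

A \textbf{cocycle} on a separable Banach space $X$ is a family of bounded operators $\mcl_\om$ such that $\om\mapsto\mcl_\om h$ is measurable for each $h\in X$. We write $\mcl^{(n)}_\om=\mcl_{\sig^{n-1}\om}\cdots\mcl_\om$, with $\mcl^{(0)}_\om$ the identity, and use the same notation for products of scalars and compositions of maps.

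\subsection{Setting}
Let $(X,\|\cdot\|)$ and $(Y,|\cdot|)$ be Banach spaces, with $X$ separable, $X\hookrightarrow Y$ compact and $Y\hookrightarrow L^1(\mathrm{Leb})$ continuous. We rescale so that $|\cdot|\le\|\cdot\|$. Suppose that $X$ contains some $e\ge0$ with $\int e=1$, and let $X_0=\{h\in X:\int h=0\}$. Let $\mcl_k$, $k\ge0$, be cocycles on $X$, where $\mcl_0=\mcl$ is the unperturbed one. We consider the following conditions.
\begin{itemize}
\item[\textbf{(H0)}] Each $\mcl_{k,\om}$ preserves non-negativity and integrals.
\item[\textbf{(H1)}] There are a constant $B$ and a measurable $\al>0$ with $\int\log\al\,d\bbp<0$ such that $\|\mcl_{k,\om}h\|\le\al(\om)\|h\|+B|h|$ for all $k$ and $h\in X$.
\item[\textbf{(H2)}] There is a tempered $C$ such that $|\mcl^{(n)}_{k,\om}|\le C(\sig^n\om)$ for all $k,n\ge0$.
\item[\textbf{(H3)}] $\tau_k(\om):=\sup_{\|h\|\le1}|(\mcl_{k,\om}-\mcl_\om)h|\to0$ as $k\to\infty$.
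\item[\textbf{(H4)}] $|\mcl^{(n)}_\om h|\to0$ as $n\to\infty$, for every $h\in X_0$.
\end{itemize}
Conditions (H0)--(H3) are those of \cite{FGQ}, except that we do not require $\log^+\|\mcl_{k,\om}\|$ to be integrable, or (H3) to be uniform in $\om$. See Remark~\ref{rmk:k0} for the index $k=0$.

\begin{lem}\label{lem:R}
Assume \textup{(H1)--(H3)}. Then $\al^{(n)}_\om\to0$, and there is a measurable $R:\Om\to[1,\infty)$ such that for all $k,n\ge0$ and $h\in X$,
\begin{equation}\label{eq:LYn}
\|\mcl^{(n)}_{k,\om}h\|\le\al^{(n)}_\om\|h\|+R(\sig^n\om)|h|,\qquad \|\mcl^{(n)}_{k,\om}\|\le R(\sig^n\om).
\end{equation}
Moreover, for each $n$,
\begin{equation}\label{eq:cont}
\lim_{k\to\infty}\ \sup_{\|h\|\le1}\big|(\mcl^{(n)}_{k,\om}-\mcl^{(n)}_\om)h\big|=0.
\end{equation}
\end{lem}

\begin{proof}
By Birkhoff's theorem, $\al^{(j)}_\om$ and $a_j(\om):=\al^{(j)}_{\sig^{-j}\om}$ decay exponentially in $j$. Since $C$ is tempered, $R(\om):=\sum_{j\ge0}a_j(\om)\big(1+B\,C(\sig^{-j-1}\om)\big)$ is finite. Iterating (H1) and using (H2) gives
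\[
\|\mcl^{(n)}_{k,\sig^{-n}\om}h\|\le a_n(\om)\|h\|+B\sum_{j<n}a_j(\om)\,C(\sig^{-j-1}\om)\,|h|,
\]
which implies \eqref{eq:LYn}. By telescoping, the supremum in \eqref{eq:cont} is at most $C(\sig^n\om)\sum_{j<n}\tau_k(\sig^j\om)\|\mcl^{(j)}_\om\|$.
\end{proof}

In place of (H4), it is assumed in \cite{FGQ} that $\mcl$ has an Oseledets splitting with a one-dimensional top space. On a space $Z$, such a splitting gives a decomposition $Z=E_1(\om)\oplus W(\om)$ into closed subspaces. Here $E_1$ is a measurable equivariant line whose non-zero vectors grow at the rate $\lambda_1=\lim\frac1n\log\|\mcl^{(n)}_\om\|_Z$, and the vectors of $W(\om)$ grow at rate at most some $\lambda'<\lambda_1$.

\begin{lem}\label{lem:split}
Under \textup{(H0)--(H3)}, such a splitting on $Z=X$ or on $Z=Y$ implies \textup{(H4)}.
\end{lem}

\begin{proof}
By \eqref{eq:LYn} or (H2), together with \eqref{eq:rec}, $\|\mcl^{(n)}_\om\|_Z$ is bounded along a subsequence, so $\lambda_1\le0$. Thus $|\mcl^{(n)}_\om h|\to0$ for $h\in W(\om)\cap X$. Integrals are preserved, so $W(\om)\cap X\subset X_0$. The left side has codimension at most one in $X$, so the two are equal.
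\end{proof}

\subsection{Stability of random acims}
A \textbf{random acim} for $\mcl_k$ is a measurable map $\om\mapsto f_{k,\om}\in X$ with $f_{k,\om}\ge0$, $\int f_{k,\om}=1$ and $\mcl_{k,\om}f_{k,\om}=f_{k,\sig\om}$. We write $f_\om$ for $f_{0,\om}$.

\begin{thm}\label{thm:main}
Assume \textup{(H0)--(H3)}, and either \textup{(H4)} or a splitting as in Lemma~\ref{lem:split}. Then, for $k=0$ and for all sufficiently large $k$, the cocycle $\mcl_k$ has a unique random acim, and
\[
\lim_{k\to\infty}|f_{k,\om}-f_\om|=0\quad\text{for $\bbp$-a.e. }\om .
\]
Moreover, $f_{k,\om}=\lim_{n}\mcl^{(n)}_{k,\sig^{-n}\om}e$ in $X$, and $\|f_{k,\om}\|\le R(\om)\|e\|$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:split} we may assume (H4). With suprema taken over the unit ball of $X_0$, put
\[
s_{k,n}(\om)=\sup_h\|\mcl^{(n)}_{k,\om}h\|,\qquad w_{k,n}(\om)=\sup_h|\mcl^{(n)}_{k,\om}h|,\qquad \ell_k(\om)=\inf_{n\ge0}w_{k,n}(\om).
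\]
These functions are finite, and they are measurable because $X$ is separable. The proof has three steps.

\medskip\noindent
\emph{(I). If $\bbp(R\,\ell_k\le\frac12)>0$, then $\ell_k=0$ and $s_{k,n}(\om)/R(\sig^n\om)\to0$.}

For $n\ge j$, apply \eqref{eq:LYn} to the last $n-j$ steps:
\[
s_{k,n}(\om)\le\al^{(n-j)}_{\sig^j\om}\,s_{k,j}(\om)+R(\sig^n\om)\,w_{k,j}(\om).
\]
Divide by $R(\sig^n\om)\ge1$, let $n\to\infty$, and take the infimum over $j$. This gives
\begin{equation}\label{eq:key}
\limsup_{n\to\infty}\frac{s_{k,n}(\om)}{R(\sig^n\om)}\le\ell_k(\om).
\end{equation}
Since $X_0$ is invariant, $w_{k,n+j}(\om)\le w_{k,j}(\sig^n\om)\,s_{k,n}(\om)$. Taking the infimum over $j$ again,
\[
\ell_k(\om)\le(R\,\ell_k)(\sig^n\om)\cdot\frac{s_{k,n}(\om)}{R(\sig^n\om)} .
\]
Let $n\to\infty$ along the visits to $\{R\,\ell_k\le\frac12\}$. By \eqref{eq:key} we get $\ell_k\le\frac12\ell_k$. So $\ell_k=0$, and \eqref{eq:key} gives the second assertion.

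\medskip\noindent
\emph{(II). Step (I) applies to $k=0$ and to all large $k$.}

Cover the unit ball of $X_0$ by finitely many $|\cdot|$-balls of radius $\ep$ with centres in $X_0$. By (H4) and (H2), $w_{0,n}(\om)\le o(1)+\ep\,C(\sig^n\om)$. So $\ell_0\le\ep\essinf C$ by \eqref{eq:rec}, and hence $\ell_0=0$. By \eqref{eq:cont}, $\limsup_k\ell_k\le\inf_nw_{0,n}=0$ almost everywhere. Therefore $\bbp(R\,\ell_k\le\frac12)\to1$.

\medskip\noindent
\emph{(III). Existence, uniqueness and convergence.}

Let $k$ be as in (II). By (I) and \eqref{eq:rec} applied to $D/R$, a measurable $D:\Om\to[0,\infty)$ vanishes almost everywhere as soon as
\begin{equation}\label{eq:test}
D(\sig^n\om)\le c(\om)\,s_{k,n}(\om)\quad\text{for all $n$ and some finite }c(\om).
\end{equation}
We use this three times.

For existence, let $g_j(\om)=\mcl^{(j)}_{k,\sig^{-j}\om}e$. These are densities of norm at most $R(\om)\|e\|$, and $\mcl^{(n)}_{k,\om}g_j(\om)=g_{j+n}(\sig^n\om)$. Hence $D=\limsup_{i,j\to\infty}\|g_i-g_j\|$ satisfies \eqref{eq:test} with $c=D$. So $g_j(\om)$ is Cauchy in $X$, and its limit $f_{k,\om}$ is a random acim.

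For uniqueness, if $\tilde f_k$ is another random acim, then $D(\om)=\|f_{k,\om}-\tilde f_{k,\om}\|$ satisfies \eqref{eq:test} with $c=D$.

For convergence, write
\[
f_{k,\sig^n\om}-f_{\sig^n\om}=(\mcl^{(n)}_{k,\om}-\mcl^{(n)}_\om)f_{k,\om}+\mcl^{(n)}_\om(f_{k,\om}-f_\om).
\]
By \eqref{eq:cont}, the first term tends to zero in $Y$ as $k\to\infty$. So $D(\om)=\limsup_k|f_{k,\om}-f_\om|$ satisfies \eqref{eq:test} for the index $0$, with $c(\om)=R(\om)\|e\|+\|f_\om\|$.
\end{proof}

\begin{rmk}\label{rmk:k0}
In \cite{FGQ}, (H1) and (H2) are displayed for $k\ge1$ and then applied to $\mcl$ as well. We have followed that usage, but it can be avoided when $\mcl$ splits on $X$ with $\dim E_1=1$, as it does in the proof given there. Indeed, \eqref{eq:cont} does not need (H1) or (H2) for $k=0$, and it yields $|\mcl^{(n)}_\om h|\le C(\sig^n\om)|h|$ on $X$. The ratio $\|v\|/|v|$ on the line $E_1(\om)$ is a finite measurable function, so \eqref{eq:rec} gives $\lambda_1\le0$. As in Lemma~\ref{lem:split}, $W(\om)=X_0$. Then $s_{0,n}\to0$ by the uniform boundedness principle, and the element $f_\om\in E_1(\om)$ of integral one is measurable and equivariant. With these two facts, Step (II) and the uniqueness and convergence arguments go through, and convergence shows that $f_\om\ge0$.
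\end{rmk}

\section{Examples}\label{S:ex}

From now on $I=[0,1]$ and $Y=L^1(I)$. All operators are \textbf{Markov}: they preserve non-negativity and integrals on $L^1$, and so are $L^1$-contractions. Cocycles and random acims are only required to be measurable with values in $L^1$. This causes no ambiguity. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, a map into a separable Banach space that embeds continuously in $L^1$ is measurable if and only if it is measurable into $L^1$.

Call $\mcl$ \textbf{mixing} if $\|\mcl^{(n)}_\om h\|_1\to0$ for all $h\in L^1$ with $\int h=0$. Write $\mcl_k\to\mcl$ if $\mcl_{k,\om}h\to\mcl_\om h$ in $L^1$ for all $h\in L^1$.

\begin{cor}\label{cor:Markov}
Let $X\ni1$ be a separable Banach space, compactly and densely embedded in $L^1$. Suppose that $\mcl_k\to\mcl$, that $\mcl$ is mixing, and that \textup{(H1)} holds with $|\cdot|=\|\cdot\|_1$. Then the conclusions of Theorem~\ref{thm:main} hold, with uniqueness among $L^1$-valued random acims.
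\end{cor}

\begin{proof}
(H2) holds with $C=1$. (H3) holds because contractions that converge pointwise converge uniformly on compact sets. For the relevant $k$ we found $\ell_k=0$, so by contraction and density $\mcl_k$ is mixing. Now apply \eqref{eq:rec} to the $L^1$ distance between two random acims.
\end{proof}

\subsection{Setting: random Lasota--Yorke maps}\label{S:LY}
Fix $0<\ga\le1$. We consider maps $T:I\to I$ that are $C^{1+\ga}$ on each of finitely many open intervals, the \textbf{branches}, which partition $I$ up to their endpoints. The endpoints in $(0,1)$ are the \textbf{cut points}. For fixed constants $\beta,\mcd,\mu$ we assume:
\begin{itemize}
\item[(M1)] $T$ has at most $\beta$ branches;
\item[(M2)] on each branch, $|T'|$ and the $\ga$-H\"older constant of $T'$ are at most $\mcd$;
\item[(M3)] $|T'|\ge\mu>1$.
\end{itemize}
The transfer operator is $\mcl_Th=\sum_J(h/|T'|)\circ(T|_J)^{-1}$, where the term of the branch $J$ is extended by zero outside $T(J)$.

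We use only one property of the metric $d_{LY}$ of \cite{GTQ,FGQ}. If $d_{LY}(T_k,T)\to0$, then eventually $T_k$ has as many branches as $T$, the cut points converge, and $T_k-T\to0$ in $C^1$ on the overlaps of corresponding branches. In that case
\begin{equation}\label{eq:strong}
\|\mcl_{T_k}h-\mcl_Th\|_1\to0\quad\text{for all }h\in L^1 .
\end{equation}
Indeed, for continuous $h$ we have bounded convergence away from the finitely many endpoints of the intervals $T(J)$, and the general case follows by density.

A \textbf{random Lasota--Yorke map} is a Borel measurable family $T_\om$ satisfying (M1)--(M3). By \eqref{eq:strong}, $\mcl_\om=\mcl_{T_\om}$ is a cocycle. As in \cite{FGQ}, we assume throughout that the unperturbed family is \textbf{covering}: for each non-trivial interval $J$ there is $n=n(J,\om)$ with $T^{(n)}_\om J=I$ up to a null set. The next statement is proved in \S\ref{S:pfmix}.

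\begin{prop}\label{prop:mix}
The cocycle of a covering random Lasota--Yorke map is mixing.
\end{prop}

Let $\|u\|_{BV}=\var u+\|u\|_1$, so that $\|u\|_\infty\le\|u\|_{BV}$. When $\ga<1$, the operator $\mcl_T$ need not preserve $BV$, but it is close to operators that do. Put $b=1/\ga-1$, and write $A\le A'$ if $A'-A$ preserves non-negativity.

\begin{defn}
A Markov operator $L$ belongs to $\mcm(\al,B)$ if for each $\eta\in(0,1)$ there is a linear operator $L_\eta$ on $L^1$ such that
\[
(1-\eta)L\le L_\eta\le L,\qquad \|L_\eta u\|_{BV}\le\al\|u\|_{BV}+B\eta^{-b}\|u\|_1\quad(u\in BV).
\]
\end{defn}

Let $\mcp_q$ be the partition of $I$ into $q$ equal \textbf{bins}. Let $\hpt$ be the space of functions supported in $I$ that lie in the Bessel potential space $H^t_p(\R)$. The next two results are proved in \S\ref{S:pfmaps} and \S\ref{S:pfM}.

\begin{lem}\label{lem:maps}
If each bin of $\mcp_q$ meets at most $r$ branches of $T$, then $\mcl_T\in\mcm((2r+1)/\mu,B)$, where $B$ depends only on $q,r,\mcd,\ga$. In particular, taking $q=1$, there is a constant $M$ with $\mcl_T\in\mcm(M,M)$ for all $T$ satisfying \textup{(M1)--(M3)}.
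\end{lem}

\begin{prop}\label{prop:M}
Suppose that $\mcl_k\to\mcl$, that $\mcl$ is mixing, and that $\mcl_{k,\om}\in\mcm(\al(\om),B)$ for $k=0$ and all large $k$, where $\int\log\al\,d\bbp<0$. Then:
\begin{itemize}
\item[$(\star)$] for $k=0$ and all large $k$, $\mcl_k$ has a unique random acim, and $f_{k,\om}\to f_\om$ in $\hpt$ for every $p>1$ and $0<t<\min\{\ga,1/p\}$.
\end{itemize}
\end{prop}

To make $B$ independent of $\om$ we use Buzzi's device. If $\int\log\al_0\,d\bbp<0$, $M$ is a constant and $\bbp(G_q)\to1$, then
\begin{equation}\label{eq:bad}
\al=\al_0 1_{G_q}+M\,1_{\Om\setminus G_q}\quad\text{satisfies}\quad\int\log\al\,d\bbp<0\quad\text{for large }q .
\end{equation}
We also need to pass to iterates. The maps $T^{(N)}_\om$ satisfy (M1)--(M3) with $\beta^N$, $\mu^N$ and a larger $\mcd$. The base $\sig^N$ has at most $N$ ergodic components, which we treat one at a time.

\begin{lem}\label{lem:N}
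Let $T_{k,\om}$, $k\ge0$, be random Lasota--Yorke maps with common constants, and let $2r+1<\mu^N$. Let $G_q$ be the set of $\om$ such that, for $k=0$ and all $k\ge q$, each bin of $\mcp_q$ meets at most $r$ branches of $T^{(N)}_{k,\om}$. Suppose that a.e.\ $\om$ lies in $G_q$ for all large $q$. Then $\mcl^{(N)}_{k,\om}\in\mcm(\al(\om),B)$ for $k=0$ and all large $k$, where $\log\al$ has negative integral on each ergodic component of $\sig^N$.
\end{lem}

\begin{proof}
The endpoints of the branches are measurable in $\om$, so $G_q$ is measurable, and $\bbp(G_q)\to1$. Use the first part of Lemma~\ref{lem:maps} on $G_q$ and the second part elsewhere. Then apply \eqref{eq:bad} with $\al_0=(2r+1)\mu^{-N}$ on each component.
\end{proof}

\subsection{The Ulam scheme}
Let $\E_k$ be the conditional expectation with respect to $\mcp_k$.

\begin{thm}\label{thm:Ulam}
Suppose that $\|\mcl_\om u\|_{BV}\le\al_0(\om)\|u\|_{BV}+B_0(\om)\|u\|_1$, with $\al_0,B_0$ measurable and $\int\log\al_0\,d\bbp<0$. Then $(\star)$ holds for $\mcl_{k,\om}=\E_k\mcl_\om$.
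\end{thm}

\begin{proof}
On $G_q=\{B_0\le q\}$ we have $\mcl_\om\in\mcm(\al_0(\om),q)$, with $L_\eta=\mcl_\om$. Elsewhere $\mcl_\om\in\mcm(M,M)$. The operators $\E_k$ are Markov and do not increase variation, so $\E_k\mcl_\om$ lies in the same class as $\mcl_\om$. Also $\E_kh\to h$ in $L^1$. Apply \eqref{eq:bad} and Propositions~\ref{prop:mix} and~\ref{prop:M}.
\end{proof}

\subsection{Convolution-type perturbations}
Identify $I$ with the circle $\T$, and fix $p>1$ and $0<t'<t<\min\{\ga,1/p\}$. For these exponents $H^t_p(\T)$ is $\hpt$ with an equivalent norm. We use the known fact that (M1)--(M3) give a uniform bound $M$ for the norm of $\mcl_T$ on this space \cite[\S4]{BG}, \cite[\S3]{GTQ}. Let $Q_k$ be probability densities on $\T$ with $\int Q_k(x)|x|\,dx\to0$.

\begin{thm}\label{thm:conv}
Suppose that $\|\mcl_\om h\|_{H^t_p(\T)}\le\tilde\al(\om)\|h\|_{H^t_p(\T)}+\tilde B(\om)\|h\|_{H^{t'}_p(\T)}$, with $\tilde\al,\tilde B$ measurable and $\int\log\tilde\al\,d\bbp<0$. Let $\mcl_{k,\om}h=Q_k*\mcl_\om h$. Then $\mcl$ and all $\mcl_k$ with $k$ large have unique random acims. These take values in $H^t_p(\T)$, and $f_{k,\om}\to f_\om$ in $H^{t'}_p(\T)$.
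\end{thm}

\begin{proof}
Let $X=H^t_p(\T)$, and choose $\ep>0$ with $\int\log(\tilde\al+\ep)\,d\bbp<0$. Since $X$ embeds compactly in $H^{t'}_p(\T)$, Ehrling's lemma gives constants $c_q$ with $q\|h\|_{H^{t'}_p(\T)}\le\ep\|h\|+c_q\|h\|_1$. Hence $\|\mcl_\om h\|\le(\tilde\al(\om)+\ep)\|h\|+c_q\|h\|_1$ on $G_q=\{\tilde B\le q\}$. By \eqref{eq:bad}, $\mcl$ satisfies (H1) with $|\cdot|=\|\cdot\|_1$.

Convolution with $Q_k$ is an average of translations. So it is Markov, it has norm at most one on $X$, and it tends to the identity pointwise on $L^1$. Thus Corollary~\ref{cor:Markov} applies. The sequence $f_{k,\om}$ converges in $L^1$ and is bounded in $X$, so it converges in $H^{t'}_p(\T)$.
\end{proof}

Each of these two theorems uses only one of the two Lasota--Yorke inequalities assumed in \cite{FGQ}. If the inequality holds for $\mcl^{(N)}$ instead, and one projects or convolves after every $N$ steps, the same proofs apply over $\sig^N$, on each ergodic component where the integral condition holds.

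\subsection{Static perturbations}
In forming orbits, we allow both one-sided values of a map at a cut point.

\begin{thm}\label{thm:static}
Let $T_{k,\om}$, $k\ge1$, be random Lasota--Yorke maps with the same constants as $T_\om$, such that $d_{LY}(T_{k,\om},T_\om)\to0$. Suppose that either
\begin{itemize}
\item[(i)] for some $N$ with $\mu^N>5$ and all $1\le j<N$, the map $T^{(j)}_\om$ takes no cut point of $T_\om$ to a cut point of $T_{\sig^j\om}$; or
\item[(ii)] $\mu>2$.
\end{itemize}
Then $(\star)$ holds for $\mcl_{k,\om}=\mcl_{T_{k,\om}}$.
\end{thm}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:N}. Fix $\om$.

In case (ii), choose $N$ with $2^{N+1}+1<\mu^N$. There is $\delta>0$ such that all branches of $T_{k,\sig^j\om}$, $j<N$, are longer than $\delta$, for $k=0$ and all large $k$. If a bin is shorter than $\delta\mcd^{-N}$, each of its pieces is cut at most once in each of the first $N$ steps. So we may take $r=2^N$.

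In case (i) we claim that $r=2$ works. Otherwise, along a sequence $k\to\infty$, there are branches $J_k$ of $T^{(N)}_{k,\om}$ with both endpoints in $(0,1)$ and lengths tending to zero. The two endpoints are mapped to cut points at some times $i\le j<N$. Pass to a subsequence along which these times and the itinerary of $J_k$ are constant and $J_k$ shrinks to a point. The images of $J_k$ then shrink to an orbit $x_0,\dots,x_{N-1}$ of the unperturbed maps, in which $x_i$ and $x_j$ are cut points. If $i=j$, then $T^{(j)}_{k,\om}J_k$ is a whole branch of $T_{k,\sig^j\om}$, which cannot shrink to a point. So $i<j$, contradicting (i) at $\sig^i\om$.

By Lemma~\ref{lem:N}, \eqref{eq:strong} and Propositions~\ref{prop:mix} and~\ref{prop:M}, $(\star)$ holds for the cocycles $\mcl^{(N)}_k$ over $\sig^N$. If $f_k$ is the random acim of $\mcl^{(N)}_k$, then $\om\mapsto\mcl_{k,\sig^{-1}\om}f_{k,\sig^{-1}\om}$ is another one, so $f_k$ is a random acim of $\mcl_k$. Conversely, every random acim of $\mcl_k$ is one of $\mcl^{(N)}_k$.
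\end{proof}

\begin{rmk}
Case (ii) of \cite{FGQ} asks for $\mu^\ga>2$, compactness of $\Om$ and continuity in $\om$. Case (i) there asks for uniform separation from the endpoints up to a time $N$ with $A\,\beta^{N(1-1/p)}\mu^{-N(1+t-1/p)}<1$. Here $A$ is an unspecified constant in an auxiliary Sobolev inequality, which we neither need nor reprove. That constant may be enlarged so that $A\ge5$. Since $\beta\ge\mu$, this choice of $N$ then gives $\mu^N>5$. So both cases are contained in Theorem~\ref{thm:static}.
\end{rmk}

\section{Technical proofs}\label{S:tech}

\subsection{Proof of Lemma~\ref{lem:maps}}\label{S:pfmaps}
On a branch $J=(a,c)$, the weight $g=1/|T'|$ lies between $1/\mcd$ and $1/\mu$ and has H\"older constant at most $\mcd$. Given $\eta$, define $\ep$ by $\mcd^2\ep^\ga=\eta$, and put
\[
\Lambda=\mcd\ep^{\ga-1}=\mcd^{1+2b}\eta^{-b},\qquad g_\eta(x)=\inf_{y\in J}\big(g(y)+\Lambda|x-y|\big).
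\]
Then $g_\eta$ is $\Lambda$-Lipschitz on $J$. Since $|x-y|^\ga\le\ep^\ga+\ep^{\ga-1}|x-y|$, we have $g\ge g_\eta\ge g-\mcd\ep^\ga\ge(1-\eta)g$. So $L_\eta u=\sum_J(g_\eta u)\circ(T|_J)^{-1}$ satisfies $(1-\eta)\mcl_T\le L_\eta\le\mcl_T$.

The variation of the term belonging to $J$ is at most
\[
\mu^{-1}\big(\var_Ju+|u(a^+)|+|u(c^-)|\big)+\Lambda\int_J|u| .
\]
A one-sided limit of $|u|$ taken within a bin $\Delta$ is at most $\var_\Delta u+q\int_\Delta|u|$, and each bin accounts for at most $2r$ of the limits above. Summing over $J$, and using $\|L_\eta u\|_1\le\|u\|_1$,
\[
\|L_\eta u\|_{BV}\le\frac{2r+1}{\mu}\var u+(2rq+\Lambda+1)\|u\|_1 .
\]
This proves the lemma with $B=2rq+1+\mcd^{1+2b}$.\qed

\subsection{Uniform approximation by functions of bounded variation}

\begin{lem}\label{lem:reg}
Suppose that $\mcl_{k,\om}\in\mcm(\al(\om),B)$ for all $k$, with $\int\log\al\,d\bbp<0$. Then there is a measurable $S:\Om\to[1,\infty)$ with the following property. If $P=\mcl^{(n)}_{k,\sig^{-n}\om}$, $\|h\|_{BV}\le1$ and $0<\eta<1$, then there is $u\in BV$ with
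\[
\|Ph\|_\infty\le S(\om),\qquad\|Ph-u\|_\infty\le\eta\,S(\om),\qquad\|u\|_{BV}\le\eta^{-b}S(\om).
\]
\end{lem}

\begin{proof}
In $P$, replace each factor $\mcl_{k,\sig^{-j}\om}$ by its approximant with parameter $\eta/(j(j+1))$, and call the product $P_\eta$. The parameters add up to less than $\eta$, so $(1-\eta)P\le P_\eta\le P$. The approximants are $L^1$-contractions. With $a_j$ as in the proof of Lemma~\ref{lem:R}, iteration therefore gives
\[
\|P_\eta h\|_{BV}\le\eta^{-b}S_1(\om),\qquad S_1:=\sum_{j\ge0}a_j\big(1+B(j+1)^b(j+2)^b\big)<\infty .
\]
In particular $P1\le2P_{1/2}1\le2^{1+b}S_1=:S$. Since $|h|\le1$ pointwise, $|Ph|\le P1$ and $|Ph-P_\eta h|\le\eta P1$ pointwise. Take $u=P_\eta h$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:M}}\label{S:pfM}
Let $s=\ga/2$, and let $X$ be the real interpolation space $(L^1,BV)_{s,1}$, with norm
\[
\|h\|=\int_0^\infty K(\ep,h)\,\frac{d\ep}{\ep^{1+s}},\qquad K(\ep,h)=\inf_{u\in BV}\big(\|h-u\|_1+\ep\|u\|_{BV}\big).
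\]
This is a Banach space in which $BV$ is dense, and there is a constant $c$ with $K(\ep,h)\le c\,\ep^s\|h\|$ and $\|u\|\le c\|u\|_1^{1-s}\|u\|_{BV}^s$ \cite[Chapter 3]{BL}. Since $BV$ embeds compactly in $L^1$, the first inequality shows that $X$ does too, and the second shows that $X$ is separable.

Let $L\in\mcm(\al,B)$ and $\ep<1$, and take $\eta=\ep^\ga$, so that $\ep\eta^{-b}=\ep^\ga$. For $u\in BV$,
\[
\|Lh-L_\eta u\|_1+\ep\|L_\eta u\|_{BV}\le\|h-u\|_1+\al\ep\|u\|_{BV}+(1+B)\ep^\ga\|u\|_1 .
\]
In the infimum defining $K$ we may assume $\|u\|_1\le2\|h\|_1$, because otherwise $u=0$ does better. Thus
\[
K(\ep,Lh)\le K(\al\ep,h)+2(1+B)\ep^\ga\|h\|_1\qquad(\ep<1).
\]
For $\ep\ge1$ use $K(\ep,Lh)\le\|h\|_1$. Integration gives $\|Lh\|\le\al^s\|h\|+\ga^{-1}(6+4B)\|h\|_1$, which is (H1). By Corollary~\ref{cor:Markov} the random acims exist, are unique and converge in $L^1$.

It remains to see that, for fixed $\om$, the $f_{k,\om}$ form a relatively compact subset of $\hpt$. Fix $\theta$ with $t<\theta<\min\{\ga,1/p\}$, and let $c_\om$ denote constants independent of $k$, $n$ and $y$. Let $f=\mcl^{(n)}_{k,\sig^{-n}\om}1$, and take $u$ and $S=S(\om)$ from Lemma~\ref{lem:reg}. Extend both functions by zero to $\R$, and write $\delta_yf=f(\cdot+y)-f$. Then $|\delta_yf|\le2\eta S+|\delta_yu|$ and $\|\delta_yu\|_1\le3|y|\eta^{-b}S$. By Markov's inequality,
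\[
\mathrm{Leb}\{|\delta_yf|>3\eta S\}\le3|y|\,\eta^{-1/\ga}\qquad(0<\eta<1).
\]
Since $|\delta_yf|\le2S$ and $1/\theta>1/\ga$, integrating in $\eta$ gives $\int|\delta_yf|^{1/\theta}\le c_\om|y|$. As $p<1/\theta$ and $\delta_yf$ is supported on a set of measure at most $2$, we obtain $\|\delta_yf\|_p\le c_\om|y|^\theta$. This bound and $|f|\le S$ pass to the limit $f_{k,\om}$ by Fatou's lemma. So the $f_{k,\om}$ are bounded in the Besov space $B^\theta_{p,\infty}(\R)$. Bounded subsets of that space with support in $I$ are relatively compact in $H^t_p(\R)$ when $t<\theta$; see \cite{Tri}.\qed

\subsection{Proof of Proposition~\ref{prop:mix}}\label{S:pfmix}
Choose $N$ with $\mu^N>5$. All sufficiently short bins meet at most two branches of $T^{(N)}_\om$. So Lemma~\ref{lem:N} applies with $T_{k,\om}=T_\om$ and $r=2$, and Lemma~\ref{lem:reg} provides a function $S$ for the cocycle $\mcl^{(N)}$.

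Let $\rho_q(\om)$ be the least $\rho$ such that each bin $\Delta$ of $\mcp_q$ satisfies $\mcl^{(j)}_\om1_\Delta\ge\mcd^{-j}$ for some $j\le\rho$. It is measurable, and it is finite by covering. By Poincar\'e's theorem, a.e.\ $\om$ returns infinitely often under $\sig^N$ to each of the countably many sets
\[
G=\{S\le S_0,\ \rho_q\le\rho\},\qquad S_0,q,\rho\in\mathbb N,
\]
that contains it. Fix such an $\om$.

By density it suffices to treat $h$ with $\int h=0$ and $\|h\|_{BV}\le1$. Let $h_n=\mcl^{(n)}_\om h$. The norms $\|h_n\|_1$ decrease to some $d\ge0$; suppose that $d>0$. Choose, in this order, $S_0\ge S(\om)$, then $\eta$ with $\eta S_0\le d/16$, then $q$ with $\eta^{-b}S_0/q\le d/8$, and finally $\rho=\rho_q(\om)$.

Let $n$ be a multiple of $N$ with $\sig^n\om\in G$, and let $u$ approximate $h_n$ as in Lemma~\ref{lem:reg}. We have $\int h_n^\pm\ge d/2$, so $\int u^+\ge7d/16$. On some bin, $u^+\ge\int u^+-\var(u)/q\ge5d/16$, and hence $h_n\ge d/4$ there. For a suitable $j\le\rho$ it follows that
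\[
\phi:=\mcl^{(j)}_{\sig^n\om}h_n^+\ge\mcd^{-\rho}d/4,\qquad\psi:=\mcl^{(j)}_{\sig^n\om}h_n^-\le\beta^\rho S_0
\]
on all of $I$. Thus $\min(\phi,\psi)\ge c\,\psi$ with $c>0$ independent of $n$, and
\[
\|h_{n+j}\|_1=\|\phi-\psi\|_1=\|h_n\|_1-2\int\min(\phi,\psi)\le\|h_n\|_1-c\,d .
\]
This holds for infinitely many $n$, which contradicts the convergence of $\|h_n\|_1$.\qed

\end{document}
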